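\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RHom}{R\mspace{-2mu}\operatorname{Hom}}
\newcommand{\HOM}{{{\mathcal H}om}}

\begin{document}

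\title[A short proof of the formality conjecture]{A short proof of the formality conjecture for minimal surfaces of Kodaira dimension 0}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Bandiera, Manetti and Meazzini, the derived endomorphisms of a polystable sheaf on a minimal projective surface of Kodaira dimension 0 form a formal DG-Lie algebra. We give a proof without minimal models and without obstruction theory. On the canonical cover, the Dolbeault algebra of a resolution has an explicit quasi-isomorphic subalgebra, whose quotient by the radical of the Serre pairing is the Ext algebra. The same two maps prove associative formality.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short and direct proof of the following theorem, whose DG-Lie part is the main result of Bandiera--Manetti--Meazzini \cite[Theorem 1.1]{BMM}.

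\begin{theorem}[=Theorem~\ref{thm.main}]\label{thm.intro}
Let $\sF$ be a sheaf on a smooth complex projective surface $X$, polystable with respect to some polarization. If $X$ is minimal of Kodaira dimension $0$, then $\RHom_X(\sF,\sF)$ is formal, both as an associative DG algebra and as a DG-Lie algebra.
\end{theorem}

The question comes from the local study of moduli spaces of sheaves: formality implies that the Kuranishi space of $\sF$ is the quadratic cone cut out in $\Ext^1_X(\sF,\sF)$ by the Yoneda square. For K3 surfaces it was conjectured by Kaledin--Lehn \cite{KL} and proved by Budur--Zhang \cite{BZ}, by an argument that rests on twistor families, Fourier--Mukai transforms and uniqueness of DG enhancements. Another route passes through the fact that quadraticity implies formality \cite{quadraticity}, see \cite{AS}.

The proof in \cite{BMM} was the first to cover all the surfaces of Theorem~\ref{thm.intro}. It builds an equivariant $L_\infty$ minimal model by homotopy transfer, and then removes the higher brackets by a recursively defined $L_\infty$ isomorphism. Enriques and bielliptic surfaces need in addition a formality transfer theorem, based on the Chevalley--Eilenberg spectral sequence; a corrected proof of the relevant case is given by Manetti--Rossetti \cite{MR}. Later Davison \cite{Dav} proved a formality theorem for 2-Calabi--Yau categories, which includes K3 and abelian surfaces, by constructing strictly unital cyclic $A_\infty$ minimal models. Chen--Pertusi--Zhao \cite{CPZ} treated Enriques categories, again by formality transfer. Recently Manetti \cite{Man} deduced the associative part of Theorem~\ref{thm.intro} from the DG-Lie part, using the invariant theory of matrices.

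Here we use no $L_\infty$ or $A_\infty$ structures, no order by order construction and no transfer theorem. Suppose that $K_X$ is trivial, and let $L$ be the Dolbeault algebra of endomorphisms of a locally free resolution of $\sF$. For a suitable resolution and suitable Hermitian metrics,
\[ M=\End(\sF)\oplus\ker(d^*\colon L^1\to L^0)\oplus L^2\oplus L^3\oplus\cdots \]
is a DG subalgebra of $L$. If $I$ is the radical of the Serre pairing restricted to $M$, then $M/I$ has zero differential, and a count of dimensions shows that
\[ L\longleftarrow M\longrightarrow M/I \]
are quasi-isomorphisms. When $K_X$ is only torsion, we do this on the canonical cover and take invariants. The one analytic ingredient that we add to the Dolbeault model is the Hodge decomposition of an elliptic complex. The metrics are obtained by rescaling and averaging, and need not be K\"ahler or Hermite--Einstein.

Several ideas are borrowed. From \cite{BMM,quadraticity} we take the general setting: the Dolbeault model with its pairing, the lifting of automorphisms to a resolution and the use of a cyclic cover. Proving formality through a subalgebra and a quotient goes back to Deligne--Griffiths--Morgan--Sullivan \cite{DGMS} and Goldman--Millson \cite{GM}. Dividing by the radical of a duality pairing is a device of rational homotopy theory, see Lambrechts--Stanley \cite{LS} and Fiorenza--Kawai--L\^e--Schwachh\"ofer \cite{FKLS}. Our Theorem~\ref{thm.criterion} is a variant, for algebras that are neither commutative nor connected, of the quotient construction for algebras of Hodge type in \cite[Sections 2 and 3]{FKLS}. Harmonic theory for Hermitian complexes of bundles, and the compatibility of harmonic theory with Serre duality, were used by Polishchuk \cite{Pol} to obtain cyclic $A_\infty$ structures. Finally, a remark left as a comment in the source file of \cite{BMM} observes that an isotropic complement to the cocycles would simplify their proof, and that an abstract algebra need not have one. Our starting point is that the Dolbeault algebra does have one.

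The paper is organised as follows. Section~\ref{sec.review} recalls the definitions, Section~\ref{sec.criterion} proves a formality criterion by linear algebra, and Section~\ref{sec.geometry} applies it to prove Theorem~\ref{thm.intro}. Section~\ref{sec.splitting} is a complement, not needed for Theorem~\ref{thm.intro}: it shows that the same criterion also gives the abstract formality theorem \cite[Theorem 1.2]{BMM}.

\section{Review of formality and quasi-cyclic DG algebras}
\label{sec.review}

The ground field $\K$ has characteristic $0$, and $\K=\C$ in Section~\ref{sec.geometry}. We write $Z^i(L)$, $B^i(L)$ and $H^i(L)$ for the cocycles, the coboundaries and the cohomology of a cochain complex $L$.

By a \emph{DG algebra} we mean either an associative DG algebra or a DG-Lie algebra; in the second case $xy$ stands for $[x,y]$. A DG algebra is \emph{formal} if a zigzag of quasi-isomorphisms joins it to a DG algebra of the same kind with zero differential. Passing to graded commutators shows that a formal associative DG algebra is also formal as a DG-Lie algebra.

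\begin{definition}[cf.\ \cite{BMM}]
A DG algebra $L$ with finite dimensional cohomology is \emph{quasi-cyclic of degree $n$} if it carries a graded symmetric bilinear form $(-,-)$, with $(L^i,L^j)=0$ for $i+j\neq n$, which satisfies
\begin{equation}\label{equ.cyclic}
(dx,y)=(-1)^{|x|+1}(x,dy),\qquad (xy,z)=(x,yz),
\end{equation}
and induces a non-degenerate form on $H^*(L)$.
\end{definition}

By the first identity, coboundaries are orthogonal to cocycles. The \emph{radical} of the form on a graded subspace $V\subset L$ is $\{x\in V\mid (x,V)=0\}$. The \emph{rank} of the form on $V$ is the codimension of this radical in $V$.

\section{A formality criterion in degree 2}
\label{sec.criterion}

\begin{theorem}\label{thm.criterion}
Let $L$ be a quasi-cyclic DG algebra of degree $2$ with $H^i(L)=0$ for $i<0$. Suppose that a subalgebra $R\subset Z^0(L)$ and a subspace $C\subset L^1$ satisfy:
\begin{enumerate}
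\item\label{it.complement} the map $R\to H^0(L)$ is bijective, and $L^1=B^1(L)\oplus C$;
\item\label{it.module} $RC\subset C$ and $CR\subset C$;
\item\label{it.rank} the rank of $(-,-)$ on $C$ is at most $\dim H^1(L)$.
\end{enumerate}
Put $M=R\oplus C\oplus\bigoplus_{i\ge2}L^i$, and let $I$ be the radical of $(-,-)$ on $M$. Then
\begin{equation}\label{equ.span}
L\longleftarrow M\longrightarrow M/I
\end{equation}
are quasi-isomorphisms of DG algebras, and $M/I$ has zero differential. In particular $L$ is formal.
\end{theorem}

\begin{proof}
By \eqref{it.module} and $dR=0$, the subspace $M$ is a DG subalgebra. By \eqref{it.complement} we have
\[ H^0(M)=R\cong H^0(L),\qquad H^1(M)=C\cap Z^1(L)\cong H^1(L),\qquad dC=dL^1,\]
so the inclusion $M\subset L$ is a quasi-isomorphism.

The radical $I$ is an ideal: for homogeneous $x\in I$ and $y,z\in M$ we have $(xy,z)=(x,yz)=0$ and $(z,yx)=(zy,x)=0$. Moreover $dM\subset I$. Indeed, for homogeneous $x,y\in M$ the number $(dx,y)=\pm(x,dy)$ vanishes unless $|x|+|y|=1$. In that case one of $x,y$ lies in $R$ and is closed, so the number vanishes again. Thus $M/I$ is a DG algebra with zero differential.

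The induced map $H^*(M)\to M/I$ is injective, because the form is non-degenerate on $H^*(M)=H^*(L)$. It remains to compare dimensions. The space $(M/I)^0$ is a quotient of $R$, the space $(M/I)^2$ embeds in the dual of $R$, and $(M/I)^i=0$ for $i>2$ since $M$ has no elements of negative degree. The dimension of $(M/I)^1$ is the rank of the form on $C$. Since $\dim R=\dim H^0(L)=\dim H^2(L)$, condition \eqref{it.rank} gives
\[ \dim M/I\le 2\dim R+\dim H^1(L)=\dim H^*(M).\]
Hence $H^*(M)\to M/I$ is bijective.
\end{proof}

\begin{example}
Let $L$ be the real de Rham algebra of a compact connected Riemann surface, with $(x,y)=\int x\wedge y$. Take for $R$ the constants and for $C$ the coclosed $1$-forms. The Hodge star preserves the pairing and carries $C$ onto the closed $1$-forms, where the pairing factors through $H^1(L)$. This proves condition \eqref{it.rank}, and it is the model for Lemma~\ref{lem.star} below.
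\end{example}

\section{Formality of derived endomorphisms}
\label{sec.geometry}

Let $\sF$ be a coherent sheaf on a smooth connected complex projective surface $X$. As usual (see e.g.\ \cite[Section 5]{BMM}), we represent $\RHom_X(\sF,\sF)$ by the associative DG algebra
\[ L=A^{0,*}_X(\HOM^*_{\Oh_X}(\sE^*,\sE^*)),\]
where $\sE^*\to\sF$ is any finite locally free resolution. The differential $d$ is the sum of $\debar$ and of the graded commutator with the differential of $\sE^*$. We have $H^i(L)=\Ext^i_X(\sF,\sF)$, which vanishes for $i<0$. The space $L^k$ consists of the smooth sections of the vector bundle
\[ V^k=\bigoplus_q\Lambda^{0,q}_X\otimes\HOM^{k-q}_{\Oh_X}(\sE^*,\sE^*).\]

Assume first that $X$ has a nowhere vanishing holomorphic $2$-form $\omega$. The supertrace $\Tr\colon L\to A^{0,*}_X$ is a morphism of complexes that kills graded commutators. By Stokes' theorem and Serre duality, the form
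\[ (x,y)=\int_X\omega\wedge\Tr(xy)\]
therefore makes $L$ quasi-cyclic of degree $2$.

Choose a Hermitian metric on $X$ for which $\omega$ has norm $1$ at every point; any Hermitian metric has this property after multiplication by a positive function. Choose also a Hermitian metric on each $\sE^i$. These give a Hermitian metric $h$ on each $V^k$, linear in the first variable, and a scalar product
\[ \langle x,y\rangle=\int_X h(x,y)\,\omega\wedge\overline{\omega}\]
on $L^k$. We define
\begin{equation}\label{equ.C}
C=\{y\in L^1\mid \langle da,y\rangle=0\ \text{ for every } a\in L^0\}.
\end{equation}

\begin{lemma}\label{lem.star}
For every such choice of metrics, $L^1=B^1(L)\oplus C$, and the rank of $(-,-)$ on $C$ is at most $\dim H^1(L)$.
\end{lemma}

\begin{proof}
The operator $d$ differs from $\debar$ by a term of order zero, so $(L,d)$ is an elliptic complex. For an elliptic complex of Hermitian bundles on a compact manifold, the Hodge theorem \cite[Chapter IV, Theorem 5.2]{Wells} states that the smooth sections are the orthogonal direct sum of the image of $d$, the harmonic sections and the image of $d^*$. This gives the first claim.

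Write $(x,y)=\int_X\beta(x,y)\,\omega\wedge\overline{\omega}$, where $\beta(x,y)\,\overline{\omega}$ is the $(0,2)$-component of $\Tr(xy)$. At a point of $X$, choose an orthonormal basis $\theta_1,\theta_2$ of the $(1,0)$-covectors with $\omega=\theta_1\wedge\theta_2$. Choose also orthonormal bases of the fibres of the bundles in $\sE^*$, and let $e_{ij}$ be the corresponding elementary matrices. The vectors
\[ v=\overline{\theta}_A\otimes e_{ij},\qquad A\subset\{1,2\},\]
form an orthonormal basis of the fibre of $\bigoplus_kV^k$. For such a $v$ put $v'=\overline{\theta}_{\{1,2\}\setminus A}\otimes e_{ji}$. Then $v''=v$ and $\beta(v,v')=\pm1$, while $\beta(v,w)=0$ for every basis vector $w\ne v'$.

Let $\star\colon V^k\to V^{2-k}$ be the antilinear bijection given on this basis by $\star v=\beta(v,v')\,v'$. For basis vectors $u,v$ we get $\beta(u,\star v)=h(u,v)$. We also get $\beta(\star u,\star v)=\beta(u,v)$: both sides vanish unless $v=u'$, and in that case the left side is $\beta(u,v)\beta(v,u)^2$. The identity $\beta(-,\star\,-)=h$ determines $\star$, which is therefore independent of the bases and smooth. Integrating, we obtain
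\begin{equation}\label{equ.star}
(x,\star y)=\langle x,y\rangle,\qquad (\star x,\star y)=\overline{(x,y)}.
\end{equation}

Now let $y\in C$. For every $a\in L^0$ we have
\[ (a,d(\star y))=-(da,\star y)=-\langle da,y\rangle=0.\]
Taking $a$ with $\star a=d(\star y)$ gives $\langle a,a\rangle=0$, so $\star y$ is a cocycle. Hence $y\mapsto[\star y]$ is an antilinear map $C\to H^1(L)$. If $x$ is in its kernel, then $(x,y)=\overline{(\star x,\star y)}=0$ for every $y\in C$, since coboundaries are orthogonal to cocycles. The radical of the form on $C$ thus has codimension at most $\dim H^1(L)$.
\end{proof}

When $\sE^*$ is a single vector bundle, the operator $\star$ on $L^1$ is the quaternionic structure familiar from gauge theory, cf.\ \cite{Itoh}.

Recall that $\sF$ is \emph{polystable} if it is a direct sum of Gieseker stable sheaves with the same reduced Hilbert polynomial. A nonzero morphism between two such stable sheaves is an isomorphism, and the endomorphisms of a stable sheaf are scalars \cite[Proposition 1.2.7 and Corollary 1.2.8]{HL}. Hence the algebra $\End(\sF)$ is semisimple, i.e.\ a product of matrix algebras. We begin with K3 and abelian surfaces.

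\begin{theorem}\label{thm.trivial}
If $K_X$ is trivial and $\End(\sF)$ is semisimple, then the associative DG algebra $\RHom_X(\sF,\sF)$ is formal.
\end{theorem}

\begin{proof}
Fix an ample line bundle $\Oh(1)$. For a coherent sheaf $\sG$ and $m\gg0$, the evaluation map
\[ H^0(\sG(m))\otimes\Oh(-m)\to\sG\]
is surjective. Apply this to $\sF$ to get $\sE^0\to\sF$, and then to the kernel to get $\sE^{-1}\to\sE^0$. The kernel $\sE^{-2}$ of the last map is locally free, since $X$ is a smooth surface. For fixed twists the construction is functorial and $\C$-linear, so the algebra $\End(\sF)$ acts on the resolution $\sE^*$. This identifies $\End(\sF)$ with a subalgebra $R\subset Z^0(L)$ that maps bijectively onto $H^0(L)$.

Write $R=\prod_i\End(W_i)$, choose Hermitian products on the vector spaces $W_i$, and let $U=\prod_iU(W_i)$ be the product of their unitary groups. The group $U$ is compact and spans $R$ over $\C$. By averaging, choose $U$-invariant metrics on the bundles $\sE^j$, and define $C$ by \eqref{equ.C}.

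Left and right multiplication by an element of $U$ are isometries of $L^1$ that map $B^1(L)$ onto itself. Hence they preserve $C$. Since $U$ spans $R$, we get $RC\subset C$ and $CR\subset C$. Lemma~\ref{lem.star} gives the remaining hypotheses of Theorem~\ref{thm.criterion}.
\end{proof}

This includes \cite[Theorem 5.1]{BMM}, where $\Aut(\sF)$ is assumed reductive. Indeed, if $J$ is the Jacobson radical of $\End(\sF)$, then $1+J$ is a connected normal unipotent subgroup of $\Aut(\sF)$, so reductivity forces $J=0$.

\medskip
Now let $X$ be any minimal surface of Kodaira dimension $0$. By the classification of surfaces, $K_X$ has finite order $n$ in the Picard group. It defines a connected \'etale Galois cover $p\colon Y\to X$ with cyclic group $\Gamma$ of order $n$. The bundle $K_Y=p^*K_X$ is trivial, and $p_*\Oh_Y=\bigoplus_{j=0}^{n-1}K_X^{\otimes j}$ is the decomposition into eigensheaves for $\Gamma$; see \cite{BPV} for these facts.

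\begin{lemma}\label{lem.cover}
If $\sF$ is polystable, then $S=\End(p^*\sF)$ is semisimple. Moreover, writing $S=\prod_i\End(W_i)$, there are Hermitian products on the $W_i$ such that $U=\prod_iU(W_i)$ is preserved by the action of $\Gamma$ on $S$.
\end{lemma}

\begin{proof}
By the projection formula, $S$ is the direct sum of the $\Gamma$-eigenspaces $S_j=\Hom(\sF,\sF\otimes K_X^{\otimes j})$. Here a morphism on $X$ is regarded as an element of $S$ by pulling it back and trivializing $p^*K_X$. The Jacobson radical $J$ of $S$ is preserved by $\Gamma$, so it is the sum of the spaces $J\cap S_j$.

Let $f\in J\cap S_j$. Since $K_X$ is numerically trivial, $\sF\otimes K_X^{\otimes j}$ is polystable with the same reduced Hilbert polynomial as $\sF$. Thus $f$ is given by one scalar matrix for each isomorphism class of stable summands, and there is $g\colon\sF\otimes K_X^{\otimes j}\to\sF$ with $fgf=f$. Then $gf$ is an idempotent in the nilpotent ideal $J$. Hence $gf=0$ and $f=0$, which proves $J=0$.

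The group $\Gamma$ permutes the simple factors of $S$. Pick one factor $\End(W)$ in each orbit. Its stabilizer is cyclic, and a generator acts as conjugation by some $a\in GL(W)$ with $a^n$ scalar. After rescaling we have $a^n=1$, so $W$ has an $a$-invariant Hermitian product. Then $U(W)$ is preserved by the stabilizer, and we transport it by $\Gamma$ to the other factors in the orbit.
\end{proof}

\begin{theorem}\label{thm.main}
If $X$ is minimal of Kodaira dimension $0$ and $\sF$ is polystable, then $\RHom_X(\sF,\sF)$ is formal as an associative DG algebra, and hence as a DG-Lie algebra.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.cover}, the proof of Theorem~\ref{thm.trivial} applies to the sheaf $p^*\sF$ on $Y$. We make its choices compatible with $\Gamma$.
\begin{itemize}
\item Take for $\Oh(1)$ the pull-back of an ample line bundle on $X$. By functoriality, the resolution $\sE^*\to p^*\sF$ and the map $\End(p^*\sF)\to Z^0(L)$ are $\Gamma$-equivariant.
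\item Take $U$ as in Lemma~\ref{lem.cover}, and average the metrics on the $\sE^j$ over the compact group $U\rtimes\Gamma$.
\item Start from a $\Gamma$-invariant metric on $Y$. Since $\Gamma$ multiplies $\omega$ by roots of unity, the function $|\omega|$ is invariant, and so is the rescaled metric.
\end{itemize}
Now $\Gamma$ acts on $L$ by automorphisms of DG algebras, which preserve $R$ and $\langle-,-\rangle$ and multiply $(-,-)$ by scalars. They therefore preserve $C$, $M$ and $I$, and \eqref{equ.span} is equivariant. Taking invariants of a finite group is exact, so
\[ L^\Gamma\longleftarrow M^\Gamma\longrightarrow (M/I)^\Gamma\]
are quasi-isomorphisms of DG algebras, and the last algebra has zero differential.

Finally, by descent along $p$, the equivariant complex $\sE^*$ is the pull-back of the locally free resolution $\sE^*_X=(p_*\sE^*)^\Gamma$ of $\sF$. Hence $L^\Gamma=A_X^{0,*}(\HOM^*_{\Oh_X}(\sE_X^*,\sE_X^*))$, which represents $\RHom_X(\sF,\sF)$.
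\end{proof}

The sheaf $\bigoplus_{j=0}^{n-1}\sF\otimes K_X^{\otimes j}$ is again polystable, so Theorem~\ref{thm.main} contains both assertions of \cite[Theorem 5.3]{BMM}.

\section{Quasi-cyclic DG-Lie algebras with an invariant splitting}
\label{sec.splitting}

The proof of Theorem~\ref{thm.intro} is complete. As a complement, we deduce from Theorem~\ref{thm.criterion} the algebraic theorem of \cite{BMM}. In an abstract algebra a subspace $C$ as in Theorem~\ref{thm.criterion} may not exist, but it can be created by acyclic extensions. Extensions with a similar purpose appear for commutative algebras in \cite{LS} and in the work of H\'ajek \cite{Haj}.

A \emph{splitting} of $L$ is a decomposition $L=H\oplus dK\oplus K$ into graded subspaces, with $dH=0$ and $d$ injective on $K$.

\begin{theorem}[{\cite[Theorem 1.2]{BMM}}]
A quasi-cyclic DG-Lie algebra $L$ of degree $n\le2$ is formal if it has a splitting in which $H^i=0$ for $i<0$, the space $R=H^0$ is a Lie subalgebra, and $H^i,K^i$ are $R$-submodules for $i>0$.
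\end{theorem}

\begin{proof}
If $n\le1$, then $H^i=0$ for $i\ge2$. The quasi-isomorphic subalgebra $R\oplus H^1\oplus K^1\oplus L^{\ge2}$ has the acyclic ideal $K^1\oplus L^{\ge2}$, and the quotient has zero differential. From now on $n=2$.

\smallskip
\emph{An acyclic extension.} Let $D$ be the shifted coadjoint module, $D^i=(L^{2-i})^\vee$. Its differential and its $L$-action are those for which the evaluation pairing, extended to a graded symmetric form on $L\ltimes D$ with $L$ and $D$ isotropic, satisfies \eqref{equ.cyclic}. Let $\Span(t,dt)$ be the two-dimensional acyclic complex with $t$ of degree $0$, and put
\[ L^+=L\ltimes\bigl(D\otimes\Span(t,dt)\bigr).\]
There are two morphisms of DG-Lie algebras, the projection $L^+\to L$ and the map $L^+\to L\ltimes D$ given by $t\mapsto1$, $dt\mapsto0$. We give $L^+$ the sum of the two pulled back forms. The inclusion $L\subset L^+$ is a quasi-isomorphism that preserves the forms. Thus $L^+$ satisfies the hypotheses of the theorem, with the same $H$ and with $K^+=K\oplus(D\otimes t)$.

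Let $\lambda$ be a linear functional on $L^1$ that vanishes on $Z^1(L)$. Define $\phi\in D^0=(L^2)^\vee$ by $\phi(dx)=-\lambda(x)$ and $\phi(H^2\oplus K^2)=0$, and put $b(\lambda)=d(\phi\otimes t)$. The map $b$ is $R$-equivariant, and \eqref{equ.cyclic} gives
\begin{equation}\label{equ.b}
b(\lambda)\in B^1(L^+),\qquad (b(\lambda),x)=\lambda(x)\quad\text{for every }x\in L^1.
\end{equation}

\emph{Iteration.} Put $L_{-1}=0$, $L_0=L$ and $L_{m+1}=L_m^+$ for $m\ge0$. The union $L'=\bigcup_m L_m$ is quasi-cyclic and quasi-isomorphic to $L$. By construction there are $R$-submodules $W_m\subset L_m^1$, on which $d$ is injective, with
\[ B^2(L_m)=B^2(L_{m-1})\oplus dW_m.\]
Namely $W_0=K^1$, and $W_m$ is the new summand $D^1\otimes t$ for $m>0$. The form is non-degenerate on the finite dimensional module $H^1$. Projecting $W_m$ along $H^1$ into the orthogonal of $H^1$, we may therefore assume $(W_m,H^1)=0$.

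We construct $R$-submodules $0=J_0\subset J_1\subset\cdots$, with $J_m\subset L_m^1$, such that $(J_m,J_m+H^1)=0$ and $d$ maps $J_m$ bijectively onto $B^2(L_{m-1})$. Given $J_m$, we have $L^1_m=Z^1(L_m)\oplus J_m\oplus W_m$. For $w\in W_m$, use this decomposition to define
\[ \lambda_w(z+j+v)=(w,j)+\tfrac12(w,v),\qquad \widetilde{w}=w-b(\lambda_w)\in L^1_{m+1}.\]
The map $w\mapsto\widetilde w$ is $R$-equivariant, and $d\widetilde w=dw$. By \eqref{equ.b} we have $(\widetilde w,J_m+H^1)=0$. Since the form is skew-symmetric in degree $1$, we also have, for $v,w\in W_m$,
\[ (\widetilde w,\widetilde v)=(w,v)-\lambda_w(v)+\lambda_v(w)=(w,v)-\tfrac12(w,v)+\tfrac12(v,w)=0.\]
So we can take $J_{m+1}=J_m\oplus\{\widetilde w\mid w\in W_m\}$.

The union $J=\bigcup_mJ_m$ is an $R$-stable complement of $Z^1(L')$, and it lies in the radical of the form on $C=H^1\oplus J$. Hence Theorem~\ref{thm.criterion} applies to $L'$, $R$ and $C$.
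\end{proof}

\end{document}
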